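# Lipschitz and Hölder Compactifications of Definable Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an o-minimal structure over a real closed field $R$. Shiota proved that a definable metric space has a definable compactification exactly when its definable curves are Cauchy. We determine how regular the compactification can be (Theorem 1). For a space of dimension $n$, it is always given by a Lipschitz map into $R^{2n+1}$. The metric can be made $\alpha$-Hölder if and only if, in each definable family of curves, the $1/\alpha$-variation tends to $0$ with the diameter. The map can be made bi-Lipschitz if and only if, in each such family, length is at most a constant times diameter. The last criterion also holds for unbounded spaces and uniformly in families (Theorem 2). Length and variation are measured by definable majorants; over the real field we compare this with the classical notions (Theorem 3).

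*Key words and phrases.* O-minimal structures, compactifications, bi-Lipschitz embeddings.

## 1. Introduction

A compactification is unique as a metric space, but its Euclidean coordinates are not, and a poor choice of coordinates loses all quantitative information on the metric. We ask how good the coordinates can be made. The answer is read off from curves.

Fix an o-minimal structure over a real closed field $R$. A *definable metric space* is a definable set $X$ with a definable metric $d$, which need not be continuous. A *compactification* is a definable injection $F:X\to R^N$ with bounded image such that the metric transported to $F(X)$ extends to a continuous metric on the closure. A *curve* is a definable, possibly discontinuous, map from an open interval to $X$. Consider the condition

**(C)** $\lim_{t,s\to0}d(\gamma(t),\gamma(s))=0$ for every curve $\gamma:(0,1)\to X$.

Shiota [S, Theorem 1] proved, for continuous $d$, that (C) is equivalent to the existence of a compactification. For arbitrary $d$ this follows from work of Walsberg [W]. These results do not control the moduli of continuity of $F$ and $F^{-1}$. Definable bi-Lipschitz embeddings for the inner metric of a compact semialgebraic set are due to Birbrair and Mostowski [BM]. For Lipschitz embeddings without definability, see Le Donne [LD].

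A *modulus* is a definable concave increasing homeomorphism $\omega$ of $[0,\infty)$. An *$\omega$-gauge* of a curve $\gamma$ is a definable nondecreasing function $\lambda$ such that
$$d(\gamma(t),\gamma(s))\le\omega(\lambda(s)-\lambda(t))\quad\text{for }t\le s.$$
Its *size* is $\sup\lambda-\inf\lambda$. If $\omega(t)=t$ we say *gauge*. Gauges replace arc length, which is unavailable over a general $R$. Our conditions are the following.

**(H$_\omega$)** For every definable family of curves $\gamma_u$ there are a modulus $\theta$ and a definable family of $\omega$-gauges of sizes at most $\theta(\operatorname{diam}\gamma_u)$.

**(L)** For every definable family of bounded curves $\gamma_u$ there are $C\in R$ and a definable family of gauges of sizes at most $C\operatorname{diam}\gamma_u$.

**Theorem 1.** *Let $(X,d)$ be a definable metric space of dimension $n$ satisfying (C).*

1. *There is a compactification $F:X\to R^{2n+1}$ with $|F(x)-F(y)|\le d(x,y)$.*
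2. *Let $\omega$ be a modulus with $\omega(Bt)\ge2\omega(t)$ for some $B$ and all $t$; for example, a definable power $t^\alpha$, $0<\alpha\le1$. There is a compactification with $d(x,y)\le\omega(|F(x)-F(y)|)$ if and only if (H$_\omega$) holds.*
3. *There is a bi-Lipschitz compactification if and only if (L) holds.*

*In (2) and (3) the target can also be taken to be $R^{2n+1}$.*

The number $2n+1$ is optimal already for polyhedra, by the van Kampen–Flores theorem. For a definable family of spaces, we read (L) with each $\gamma_u$ lying in some member of the family.

**Theorem 2.** *A definable family of metric spaces $(X_s,d_s)$, $s\in S$, of dimension at most $n$ satisfies (L) if and only if there are $C\in R$ and a definable family of maps $F_s:X_s\to R^{2n+1}$ with*
$$d_s(x,y)\le|F_s(x)-F_s(y)|\le C\,d_s(x,y).$$

Over $\mathbf R$, put $\operatorname{var}_\omega\gamma=\sup\sum_i\omega^{-1}(d(\gamma(t_i),\gamma(t_{i+1})))$, the supremum being over finite increasing sequences. For $\omega(t)=t$ this is the length.

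**Theorem 3.** *Let $R=\mathbf R$. In Theorems 1(3) and 2, (L) can be replaced by the condition that each definable family of bounded curves satisfies $\operatorname{length}\gamma_u\le C\operatorname{diam}\gamma_u$ for some $C$.*

*If the structure is polynomially bounded, then in Theorem 1(2), (H$_\omega$) can be replaced by the condition that, in each definable family of curves, $\operatorname{var}_\omega\gamma_u$ is bounded and tends to $0$ uniformly as $\operatorname{diam}\gamma_u\to0$.*

**Remark.** Unlike (C), condition (L) needs families. On $X=\{(t,y)\in\mathbf R^2:0\le y\le t\le1\}$ put
$$d((t,y),(t',y'))=\max\{2|t-t'|,\ \min\{|y-y'|,\ t^2+t'^2\}\}.$$
This is a continuous metric, because $|t^2-t'^2|\le2|t-t'|$. It is bi-Lipschitz to the Euclidean metric outside any neighborhood of the origin, and on each semialgebraic half-branch at the origin. So every semialgebraic subset of dimension one embeds bi-Lipschitz, by the gluing argument of Lemma 3. But the vertical segment over $t$ has length $t$ and diameter at most $2t^2$, so (L) fails.

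In this example (1) and (2), with $\omega(t)=t$, can each be achieved, but not by the same map. We do not determine when they can be achieved simultaneously for a general $\omega$.

## 2. Preparations

We use the basic theory of [D1] freely, together with two further results.

**Fact 1** ([W]). *Every definable metric space is definably isometric to a dense subset of one in which every Cauchy curve converges. A definable metric space with no infinite definable discrete subspace is definably homeomorphic to a definable set with its Euclidean topology.*

Under (C), every curve in this completion converges, since it is asymptotic to a curve in $X$. An infinite definable discrete set would contain a curve whose points are uniformly separated, which is impossible. Hence the completion is definably homeomorphic to a closed bounded set, and $X$ has a compactification.

**Fact 2** ([D2, Theorem A]). *Let $U$ be an elementary extension of $R$, and let $O\ne U$ be the convex hull of $R$ in $U$. The residue field of $O$ carries an o-minimal structure in which the image of every subset of $O$ definable in $(U,O)$ is definable.*

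A bounded definable function on $(0,C]$ that tends to $0$ at $0$ is majorized by a modulus: take a nondecreasing concave majorant vanishing at $0$ and add $t$. Except in Lemma 2, $|\cdot|$ now denotes the maximum norm.

**Lemma 1.** *(a) The space $R^N$ satisfies (L).*

*(b) Assume (L) for $X$, or for a family of spaces $X$. For every definable family of bounded curves $\gamma:I\to X\times R^N$ on bounded intervals, there is $C$ such that each $\gamma$ is $(C\operatorname{diam}\gamma/|I|)$-Lipschitz on a subinterval of length $|I|/C$. Moreover, every curve in $X$ is continuous outside a finite set.*

*Proof.* (a) Each coordinate of the curve is monotone on a uniformly bounded number of pieces. Its total variation function is therefore uniformly definable, and is bounded by a constant times the diameter. Add these functions.

(b) By (a), $\gamma$ has a gauge $\lambda$ of size at most $C_0\operatorname{diam}\gamma$. Put
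$$v(t)=\limsup_{s\to t}\operatorname{dist}(\gamma(s),\gamma(t))/|s-t|.$$
Then $v\le\lambda'$ wherever $\lambda'$ exists. So an interval contained in $\{v>K\}$ has length at most $C_0\operatorname{diam}\gamma/K$. This set has at most $k$ components, with $k$ independent of $\gamma$ and $K$.

For nonconstant $\gamma$ take $K=2kC_0\operatorname{diam}\gamma/|I|$. Then $v\le K$ on an interval of length $|I|/(2k+2)$. There $\gamma$ is $K$-Lipschitz, by the mean value theorem applied piecewise to $\operatorname{dist}(\gamma(t_0),\gamma(\cdot))$.

Finally, an infinite set of discontinuities would contain an interval on which the curve is bounded, contrary to what we just proved. ∎

The next lemma is a uniform version of the projection argument of [BFJ].

**Lemma 2.** *For a definable family of sets $Z_s\subset R^N$ of dimension at most $n$, there is a definable family of linear maps to $R^{2n+1}$ that are uniformly bi-Lipschitz on the $Z_s$.*

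*Proof.* Suppose $N>2n+1$. The set $\Sigma_s$ of unit secant vectors of $Z_s$ has dimension at most $N-2$. Suppose that for every $\tau>0$ some $\Sigma_{s(\tau)}$ is $\tau$-dense in the unit sphere, and choose $s(\tau)$ definably. Then $\bigcup_\tau\{\tau\}\times\Sigma_{s(\tau)}$ has dimension at most $N-1$, while its frontier contains an $(N-1)$-sphere. This is impossible.

So we can choose unit vectors $v_s$ definably, at uniformly positive distance from $\Sigma_s$. Project along $v_s$ and repeat. ∎

**Definition 1.** Let $\kappa$ be the cardinality of the language with constants for $R$. Take elementary extensions $R\prec M\prec U$, with $M$ $\kappa^+$-saturated and $U$ $|M|^+$-saturated. In the rest of this section we work in $M$, and *definable* allows parameters from $M$. However, *constants* are positive elements of $R$, and *moduli* are defined over $R$. We write $u\lesssim v$ if $u\le Cv$ for a constant $C$, and $M\langle a\rangle$ for the definable closure of $M\cup\{a\}$.

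A family of curves definable in an extension of $R$ is a subfamily of one defined over $R$. Hence (L), (H$_\omega$) and Lemma 1 transfer to all these extensions. We treat two cases together.

* **Case L.** $X$ is a member, with parameter in $M$, of a family satisfying (L). Put $e=\varphi=d$. The *admissible* moduli are the functions $Ct$.
* **Case H.** $X$ is as in Theorem 1(2), satisfies (H$_\omega$), and is identified with its image under a compactification. Put $e(x,y)=|x-y|$ and $\varphi=\omega^{-1}\circ d$. All moduli are *admissible*.

In both cases $e$ satisfies (L), $\varphi(x,z)\lesssim\varphi(x,y)+\varphi(y,z)$, and $\varphi\le\theta\circ e$ for an admissible $\theta$. Diameters, balls and Lipschitz conditions now refer to $e$. This does not change (H$_\omega$), since $d$ and $e$ are uniformly equivalent.

A definable set $A\subset X$ is *good* if there are a definable $F:A\to M^N$ and an admissible $\theta$ with
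$$\varphi(x,y)\le|F(x)-F(y)|\le\theta(e(x,y))\quad\text{on }A^2.$$
It suffices to have these inequalities up to constants.

By saturation, a cover of a definable set by at most $\kappa$ definable sets has a finite subcover. There are at most $\kappa$ formulas and moduli. So, by definable choice, a definable family of good sets has a definable family of such maps $F$, with common $N$ and $\theta$.

The following gluing argument is classical; compare [LP].

**Lemma 3.** *The union of two good sets is good.*

*Proof.* Let $F_1,F_2$ be maps for the nonempty good sets $A_1,A_2$, with a common $\theta$ such that $\varphi\le\theta\circ e$. Extend each coordinate $g$ of $F_i$ to $X$ by McShane's formula $\inf_{y\in A_i}(g(y)+\theta(e(x,y)))$. For $x,y'\in A_1$ and $y\in A_2$,
$$\varphi(x,y)\lesssim\varphi(x,y')+\varphi(y',y)\le|F_1(x)-F_1(y)|+2\theta(e(y,y')).$$
Taking the infimum over $y'$ shows that $(F_1,F_2,\theta(e(\cdot,A_1)))$ works for the union. ∎

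**Lemma 4.** *Let $A\subset X\subset M^m$ be definable. If the image of every curve in $A$ has a finite $\delta$-net, then $A$ has a finite $m\delta$-net.*

*Proof.* We show by induction on $j$ that there is a finite $j\delta$-net if at most $j$ coordinates are nonconstant on $A$. The fibers of a nonconstant coordinate have finite $(j-1)\delta$-nets, of bounded cardinality by saturation. Choose these nets definably. Their union consists of finitely many points and images of curves, so it has a finite $\delta$-net. ∎

**Definition 2.** A *slicing* of a definable set $A\subset X$ is a positive definable $1$-Lipschitz function $f$ on $A$, with data of one of two kinds.

* **(i)** $\operatorname{diam}A\le D$ and $f\le2D$, where $D\in M$. We put $D(t)=D$ and fix any constant $c$.
* **(ii)** $e(x,y)\le f(x)+f(y)$ on $A^2$, and $f\le\operatorname{diam}X$. We put $D(t)=t$ and $c=1$.

Set $A_t=f^{-1}(t)$ and $\sigma(t)=t+cD(t)$. A *layer* is a set $f^{-1}([t,\sigma(t)])$ with $t\in M$, where $t>0$ in case (ii).

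We will embed the fibers $A_t$ by induction, and compare different fibers along a curve of worst points. This device comes from proofs of the Yomdin–Gromov parametrization theorem; see [PW]. The next lemma is needed only in Case H.

**Lemma 5.** *In Case H, let $f$ be a slicing of $A$. Let $G:A\to M^N$ be definable, with $\varphi(x,y)\le|G(x)-G(y)|$ on each fiber and $|G|\le\theta\circ D\circ f$ for a modulus $\theta$. Then $A$ is covered by finitely many layers and finitely many sets $f^{-1}(I)$, on each of which*
$$\varphi(x,y)\lesssim|G(x)-G(y)|+|\lambda(f(x))-\lambda(f(y))|$$
*for a definable $\lambda$ bounded in absolute value by a modulus of $D(t)$.*

*Proof.* Let $J\subset U$ be the set of realizations of a type over $M$ in $f(A)$. If $\sigma(J)\not\subset J$, then $J$ lies in some $[t,\sigma(t)]$ with $t\in M$. By compactness, it suffices to find an interval $I\supset J$ as in the statement when $\sigma(J)\subset J$. Fix such a $J$. It is convex and disjoint from $M$.

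A definable property that holds at one point of $J$ holds on all of $J$. A definable function is differentiable on $J$, and both it and its derivative are monotone there. Call a definable function a *shift* if it maps some point of $J$ into $J$. A shift $g$ is a monotone bijection of $J$. It is increasing, because $g(t)-t$ has constant sign. In particular $\sigma$ is a shift.

Let $\mathcal L$ be the vector space of definable functions $\lambda$ with $|\lambda(t)|\le\theta(D(t))$ on $J$ for some modulus $\theta$. Let $\mathcal L^+$ consist of those that are nondecreasing on $J$. Note that $\mathcal L^+$ contains the identity. For $t\le s$ in an interval containing $J$ and contained in $f(A)$, put
$$\psi(x,y)=\varphi(x,y)+|G(x)-G(y)|,\qquad \Psi(t,s)=\sup_{f(x),\,r\in[t,s]}\ \inf_{y\in A_r}\psi(x,y).$$
Then $\Psi$ increases with the interval $[t,s]$, and $\Psi(t,s)\le\theta_0(D(s))$ for a modulus $\theta_0$. Comparing through a point of $A_s$ gives
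$$\varphi(x,y)\lesssim\Psi(t,s)+|G(x)-G(y)|\quad\text{for }x\in A_t,\ y\in A_s.$$
We will prove:

$(*)$ *For all $a<b$ in $J$ there is $\lambda\in\mathcal L^+$ with $\Psi(a,b)\le\lambda(b)-\lambda(a)$.*

This suffices. By compactness, finitely many $\lambda$ serve all pairs in $J$, and their sum then serves all pairs in a definable interval $I\supset J$.

*Step 1. For every definable section $\gamma$ of $f$ over an interval containing $J$, there is $\lambda\in\mathcal L^+$ with $\psi(\gamma(t),\gamma(s))\le\lambda(s)-\lambda(t)$ for $t\le s$ in $J$.*

The coordinates of $G\circ\gamma$ belong to $\mathcal L$ and are monotone on $J$, so we need only treat $\varphi$. In case (i), apply (H$_\omega$).

In case (ii), (H$_\omega$) gives a modulus $\theta$ such that the part of $\gamma$ below $T$ has an $\omega$-gauge with values in $[0,\theta(T)]$, for every $T$. If some $T\in M$ above $J$ satisfies $\theta(T)\le2\theta(t)$ on $J$, its gauge lies in $\mathcal L^+$.

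Otherwise $\theta(J)$ is closed under doubling. Use $\tau=\theta(t)$ as parameter. Apply Lemma 1 to the gauge with values in $[0,2\tau]$, on the interval $(\tau,2\tau)$. We get a constant $c'$ and a point $\tau_1\in\theta(J)$ with
$$\varphi(\gamma(\tau_1),\gamma(\tau_2))\lesssim\tau_2-\tau_1\quad\text{for }\tau_1\le\tau_2\le(1+c')\tau_1.$$
This then holds for every $\tau_1\in\theta(J)$. For larger $\tau_2$, the left side is at most $2\tau_2\lesssim\tau_2-\tau_1$. So a constant multiple of $\theta$ works.

*Step 2. For every shift $h\ge\mathrm{id}$ there is $\lambda\in\mathcal L^+$ with $\Psi(t,h(t))\le\lambda(h(t))-\lambda(t)$ on $J$.*

Choose definably $x(t)$ and $r(t)$ realizing at least half of the supremum $\Psi(t,h(t))$. Then $g=f\circ x$ is a shift and $\gamma=x\circ g^{-1}$ is a section. We have $\Psi(t,h(t))\le2\psi(\gamma(g(t)),\gamma(r(t)))$ with $g(t),r(t)\in[t,h(t)]$. Apply Step 1.

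Now fix $a<b$ in $J$. In case (ii) we may assume $\theta_0(b)<2\theta_0(a)$, since otherwise $2\theta_0$ satisfies $(*)$.

*Step 3. Proof of $(*)$ when $b\le h(a)$ for some shift $h$.*

In case (ii), replace $h$ by $\min\{h,\theta_0^{-1}\circ(2\theta_0)\}$, which is majorized on $J$ by a modulus. In either case, $\mathcal L$ is then stable under right composition with shifts $\le h$. Take $\lambda$ from Step 2, strictly increasing, and put $\delta=\lambda\circ h-\lambda\in\mathcal L$.

We first find an increasing definable coordinate on $J$, and a shift $k\le h$ with $b\le k(a)$ whose derivative in that coordinate lies in $[1/2,2]$.

* Suppose $1/2\le\delta(h(t))/\delta(t)\le2$. Take the coordinate $\lambda$ and $k=h$. The mean value theorem gives the bound on the derivative at one point, hence everywhere.
* Suppose this ratio exceeds $2$. Take the coordinate $\delta$ and $k=\delta^{-1}\circ(2\delta)$. If $b>k(a)$, then $\Psi(a,b)\le\delta(a)\le\delta(b)-\delta(a)$, and $(*)$ already holds.
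* Suppose the ratio is less than $1/2$. Take the coordinate $-\delta$ and $k=\delta^{-1}\circ(\delta/2)$. If $b>k(a)$, then $-2\delta$ satisfies $(*)$.

For the rest of this step use the new coordinate. Take $E\in M$ larger than the oscillation on $J$ of every member of $\mathcal L$, and put
$$K(t)=\min\Big\{\frac{E}{k(t)-t},\ \sup_{t<s\le k(t)}\frac{\Psi(t,s)}{s-t}\Big\}.$$
Choose definably $h_1(t)\in(t,k(t)]$ with $\Psi(t,h_1(t))\ge K(t)(h_1(t)-t)/2$. Step 2, applied to $h_1$, gives $\mu\in\mathcal L^+$ with $K(t)\le2\mu'(\xi)$ for some $\xi\in(t,k(t))$.

For $r\in[t,k(t)]$ we have $k^{-1}(r)\le\xi\le k(r)$. Since $\mu'$ is monotone and nonnegative, the function
$$\nu=4(\mu\circ k^{-1}+\mu\circ k)\in\mathcal L^+$$
satisfies $\nu'\ge K(t)$ on $[t,k(t)]$. Hence $K(t)(k(t)-t)<E$, so $K(t)$ equals the supremum in its definition. Therefore $\Psi(a,b)\le K(a)(b-a)\le\nu(b)-\nu(a)$.

*Step 4. Proof of $(*)$ when $b>h(a)$ for every shift $h$.*

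Here $b\notin M\langle a\rangle$, and every element of $M\langle b\rangle\cap J$ exceeds $a$. Moreover, the elements of $M$ below $J$ have no maximum. This follows from invariance under $\sigma$, except in case (ii) when $J$ is the type $0^+$. In that case $\theta_0^{-1}\circ(2\theta_0)$ is a shift, and Step 3 applies instead.

By the monotonicity theorem over $M\langle b\rangle$, there are $p\in M$ below $J$ and a shift $g<\mathrm{id}$ such that $t\mapsto\partial_2\Psi(t,b)$ exists and is monotone on $[p,g(b)]$. The same then holds for every $s\in J$ in place of $b$. We claim that
$$\partial_2\Psi(a,b)\le\lambda'(b)\quad\text{for some }\lambda\in\mathcal L^+.$$

If the monotone function is nonincreasing, take $\lambda=\Psi(p,\cdot)$.

If it is nondecreasing, take $\mu$ from Step 2 for the shift $g^{-2}$, and put $\lambda=\mu+\mu\circ g$. Then
$$\Psi(g(b),g^{-1}(b))\le\lambda(g^{-1}(b))-\lambda(b).$$
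By the mean value theorem, $\partial_2\Psi(g(b),s)\le\lambda'(s)$ for some $s\in(b,g^{-1}(b))$. As $g^2(s)\le g(b)$, we get $\partial_2\Psi(g^2(s),s)\le\lambda'(s)$. This inequality therefore holds at $s=b$ too. Since $a<g^2(b)$, the claim follows.

The set of $s$ for which $\partial_2\Psi(a,s)$ exists and is at most $\lambda'(s)$ is defined over $M\langle a\rangle$ and contains $b$. So it contains $[h(a),b]$ for some shift $h>\mathrm{id}$. Consequently
$$\Psi(a,b)\le\Psi(a,h(a))+\lambda(b)-\lambda(a),$$
and Step 2 completes the proof. ∎

In the next two lemmas, let $n\ge1$ and assume:

**(I$_n$)** Every definable subset of $X$ of dimension less than $n$ is good.

**Lemma 6.** *Let $f$ be a slicing of a set $A$ of dimension at most $n$. Then $A$ is the union of a good set and finitely many layers.*

*Proof.* Only finitely many fibers have dimension $n$; we discard them. By (I$_n$), the other fibers form a definable family of good sets. Translate their embeddings so that each vanishes somewhere. We obtain a definable $G:A\to M^N$ and an admissible $\theta$ with
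$$\varphi(x,y)\le|G(x)-G(y)|\le\theta(e(x,y))\ \text{ on each fiber},\qquad |G|\le\theta\circ D\circ f.$$
In Case H, by Lemmas 3 and 5, we may restrict to one set $f^{-1}(I)$ and append $\lambda\circ f$ to $G$. The displayed properties persist with a larger $\theta$, and now $\varphi(x,y)\lesssim|G(x)-G(y)|$ on all of $A$.

Call $x\in A$ *$K$-regular* if for every $s\in f(A)$ there is $x'\in A_s$ with
$$e(x,x')\le K\tau,\qquad|G(x)-G(x')|\le K\theta(\tau),\qquad\text{where }\tau=|s-f(x)|.$$
Let $S_K$ be the image under $f$ of the set of points that are not $K$-regular. Choose sections $\gamma_K$ of $f$ over $S_K$ consisting of such points, definably in $K\in M$.

Suppose $S_K$ contains an interval $(t_0,\sigma(t_0))$, and put $D_0=D(t_0)$. On this interval the curve
$$\big(\gamma_K,\ D_0\,G\circ\gamma_K/\theta(D_0)\big)$$
has diameter $\lesssim D_0$. By Lemma 1 it is $C$-Lipschitz on a subinterval $[t-D_0/C,\,t+D_0/C]$, where the constant $C\ge1$ is independent of $K$ and $t_0$. Put $x=\gamma_K(t)$, and let $s\in f(A)$.

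* If $\tau\le D_0/C$, take $x'=\gamma_K(s)$. Then $e(x,x')\le C\tau$, and by concavity $|G(x)-G(x')|\le C\theta(D_0)\tau/D_0\le C\theta(\tau)$.
* If $\tau>D_0/C$, any $x'\in A_s$ satisfies $e(x,x')\le4D_0+\tau\lesssim\tau$ and $|G(x)-G(x')|\le2\theta(2D_0+\tau)\lesssim\theta(\tau)$.

Thus $x$ is $K_0$-regular for a constant $K_0$ independent of $K$. For $K=K_0$ this is a contradiction. So $S_{K_0}$ contains no interval $(t_0,\sigma(t_0))$, and the points that are not $K_0$-regular lie in finitely many layers.

Let $x,y$ be $K_0$-regular, and take $x'$ for $s=f(y)$. Since $\tau\le e(x,y)$,
$$|G(x)-G(y)|\le K_0\theta(\tau)+\theta(e(x',y))\lesssim\theta(e(x,y)).$$
In Case L we also have
$$e(x,y)\le K_0\tau+|G(x')-G(y)|\lesssim\tau+|G(x)-G(y)|.$$
In both cases the map $(f,G)$ shows that the set of $K_0$-regular points is good. ∎

**Lemma 7.** *Let $A\subset X$ be definable, with $\dim A\le n$ and $\operatorname{diam}A\le D$, where $D>0$. For every constant $c$, the set $A$ is covered by a good set and finitely many balls of radius $cD$ centered in $A$.*

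*Proof.* Suppose not. By Lemma 3 and saturation, there is $a\in A(U)$ lying in no good set, with $e(a,x)\ge cD$ for all $x\in A(M)$. It suffices to find a definable Lipschitz function $f$ and a constant $\eta$ with $|f(a)-p|\ge\eta D$ for all $p\in M$. Indeed, after an affine normalization, $f$ is a slicing of kind (i). If the constant of this slicing is small, no layer contains $a$, contrary to Lemma 6.

In looking for $f$ we divide $e$ by $D$, and so assume $D=1$. Write $x\approx y$ if their distance is smaller than every constant. Call $t\in U$ *remote* if its distances to the elements of $M$ are bounded below by a single constant. By saturation of $M$, a non-remote element is $\approx$ an element of $M$. We want $f(a)$ to be remote.

Suppose first that $a\approx a'\in Y(U)$, where $Y\subset A$ is definable and has a definable bi-Lipschitz embedding $F$. Extend $F$ to a Lipschitz map on $A$. If no coordinate of $F(a)$ is remote, then $F(a')\approx p$ for some $p\in M^N$. By elementarity, there are points $y\in Y(M)$ with $|F(y)-p|$ less than any given constant. This contradicts $e(a,y)\ge c$. So some coordinate of $F$ is the required function. This settles Case H, with $Y=A$.

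In Case L, by (I$_n$), we may now assume:

$(**)$ *No point $a'\approx a$ lies in a definable subset of $A$ of dimension less than $n$.*

In particular, $a$ has $n$ coordinates independent over $M$. Let $M'$ be generated over $M$ by $n-1$ of them. Then $a=\gamma(t)$ for a curve $\gamma$ in $A$ defined over $M'$. Take a gauge $\lambda$ of $\gamma$, defined over $M'$, with values in $[0,C]$, and put $t_0=\lambda(t)$.

The element $t_0$ is remote. Otherwise $t_0\approx p\in M$, so $\inf|\lambda-p|\approx0$, and $\lambda(t')\approx t_0$ for some $t'\in M'$. Then $\gamma(t')\approx a$, contrary to $(**)$.

Let $Q\subset U$ be the set of realizations of the type of $t_0$ over $M$. It is convex, consists of remote elements, and is invariant under translation by some constant $\eta$. Write $t_0=h(a)$ with $h:A\to[0,C]$ definable, and put
$$Z=\{h(y):y\in A(U),\ y\approx a\}.$$
The monotonicity theorem for $r\mapsto e(a,h^{-1}(r))$ shows that $Z$ is a finite union of convex sets. By $(**)$, $Z\cap M$ is finite. The elements of $M$ above $Q$ have no minimum. Hence there is $p\in M$ above $Q$ with $Z\cap[t_0,p]\subset Q$.

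By Fact 2, the residue image of $Z\cap[t_0,p]$ has a supremum. So there is $t_1\in Z\cap[t_0,p]$ such that the whole set lies below $t_2=t_1+\eta\in Q$. The distance from $a$ to $h^{-1}([t_2,p])$ is therefore at least $C/K$ for some constant $K$. Put
$$f(x)=\sup\{h(y)-Ke(x,y):y\in A,\ h(y)\le p\}.$$
This function is definable and $K$-Lipschitz. Taking $y=a$ gives $f(a)\ge t_0$. The points with $h(y)\in[t_2,p]$ contribute at most $0$ to $f(a)$, so $f(a)\le t_2$. Thus $f(a)\in Q$, and it is remote. ∎

## 3. Proof of Theorems

*Proof of Theorem 1(1).* We work over $R$. By Fact 1, we may assume that $X$ is closed and bounded and $d$ is continuous. We show by induction on dimension that every closed definable $Y\subset X$ has a definable injection into a Euclidean space that is Lipschitz for $d$. For finite $Y$ this is clear.

We use the device of Ekeland's variational principle [E]. For a continuous definable function $h$ on $Y$, let $Y_h$ be the set of $z\in Y$ such that, for some $K$,
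$$h(y)-h(z)\le Kd(y,z)\quad\text{for all }y\in Y.$$
Given $x\in Y$ and $K>0$, a maximizer $z$ of $h-Kd(\cdot,x)$ belongs to $Y_h$ and satisfies $d(x,z)\le(\max h-\min h)/K$. So $Y_h$ is dense in $Y$, and its complement has smaller dimension.

Apply this to the coordinates and their negatives. The function
$$K(z)=1+\sup_{y\in Y,\,y\ne z}|y-z|/d(y,z)$$
is then finite and continuous outside a closed definable set $Y'\subset Y$ of smaller dimension. Put $u=1/K$ off $Y'$ and $u=0$ on $Y'$, and let $w(x)=\inf_{y\in Y}(u(y)+d(x,y))$. Then $w$ is $1$-Lipschitz, $0\le w\le u$, and $w^{-1}(0)=Y'$. Moreover,
$$|w(x)x-w(y)y|\le w(x)|x-y|+|w(x)-w(y)|\,|y|\le(1+|y|)\,d(x,y).$$
Extend the map given for $Y'$ to a Lipschitz map $F'$ on $Y$. Then $x\mapsto(F'(x),w(x),w(x)x)$ is Lipschitz and injective.

For $Y=X$ this map is a homeomorphism onto a closed bounded set, so it gives a compactification. Apply Lemma 2 and rescale. ∎

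*Proof of Theorem 1(2), (3) and Theorem 2.* For necessity, apply Lemma 1(a) to the curves $F\circ\gamma_u$. In (2), use also that a compactification satisfies $|F(x)-F(y)|\le\theta(d(x,y))$ for some modulus $\theta$.

For sufficiency, return to the setting of Definition 1, with $X\subset M^m$. We prove by induction on $n$ that every definable $A\subset X$ of dimension $n$ is good. Finite sets are good by Lemma 3, so assume (I$_n$). Balls are open.

*Step 1. A radius of good balls.* For $z\in A$, apply Lemma 6 to the slicing $e(\cdot,z)$ of $A-\{z\}$. By saturation and definable choice, there are positive definable functions $t_1,\dots,t_k$ on $A$ such that all the sets
$$W_z=\Big\{x\in A:e(x,z)\notin\bigcup_i[t_i(z),2t_i(z)]\Big\}$$
are good. Put
$$\rho(x)=\sup\{r\ge0:A\cap B(x,r)\subset W_z\text{ for some }z\},\qquad E_r=\{x\in A:\rho(x)\le r\}.$$
Then $A\cap B(x,r)$ is good whenever $r<\rho(x)$.

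We claim that, for $r>0$, a continuous curve in $E_r$ has diameter at most $\Lambda r$, where $\Lambda=2\cdot8^{k+1}$. Let $z$ be a point of the curve. Each interval $[t,2t]$ meets at most one of the intervals $(8^jr,3\cdot8^jr)$, $1\le j\le k+1$. So one of the latter misses every $[t_i(z),2t_i(z)]$. If the curve reached distance greater than $\Lambda r$ from $z$, it would contain a point $x$ with $e(x,z)=2\cdot8^jr$. Then $\rho(x)\ge8^jr>r$, a contradiction.

*Step 2. Finitely many centers.* By the claim and Lemmas 1 and 4, each $E_r$ has a finite $m\Lambda r$-net. By saturation and definable choice, we may write these nets as $\{p_1(r),\dots,p_l(r)\}\subset E_r$, with the $p_i$ definable on $\{r>0:E_r\ne\emptyset\}$. Partition this domain into finitely many points and open intervals on which all $p_i$ are continuous. Make a finite list $f_1,\dots,f_q$ of the following functions:

* $e(\cdot,z)$ for one point $z\in A$;
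* $e(\cdot,p_i(r_0))$ for each $i$ and each point $r_0$ of the partition;
* $\lim_{r\downarrow\alpha}e(\cdot,p_i(r))$ for each $i$ and each interval $(\alpha,\beta)$ of the partition.

For $r\in(\alpha,\beta)$, the set $p_i((\alpha,r])$ lies in $E_r$, so it has diameter at most $\Lambda r$. The limit is therefore finite and at most $e(\cdot,p_i(r))+\Lambda r$. Each $f_j$ is a slicing of kind (ii), once its only possible zero is removed.

Put $f=\min_jf_j$. Then $f\le(m+1)\Lambda r$ on $E_r$, so $f\le(m+1)\Lambda\rho$. Hence there is a constant $c$ such that $A\cap B(x,cf(x))$ is good for every $x\in A$.

*Step 3. Conclusion.* By Lemma 6, each set $\{x\in A:f(x)=f_j(x)\}$ is the union of a good set and finitely many layers $A'$ on which $t\le f\le2t$. Such a layer has diameter at most $4t$, and $A'\cap B(x,ct)$ is good for all $x\in A'$. By Lemmas 7 and 3, $A'$ is good. Hence $A$ is good.

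Thus $X$ is good. In Case L this holds for every parameter in $S(M)$. By saturation, finitely many formulas and one constant suffice for all parameters. This statement descends to $R$, and definable choice together with Lemma 2 gives Theorem 2. Under (C), $X$ is bounded and a bi-Lipschitz embedding is a compactification, which gives Theorem 1(3).

In Case H, elementarity gives a map $F$ over $R$ with
$$\omega^{-1}(d(x,y))\le|F(x)-F(y)|\le\theta(|x-y|).$$
The map and both inequalities extend to the closure of $X$. The extension is continuous and injective, so $F$ is a compactification. Apply Lemma 2 and rescale. ∎

*Proof of Theorem 3.* A gauge bounds the corresponding variation, so the new conditions follow from the old ones. For the converse, we revisit the places where gauges were used.

In Case L they were used only in Lemmas 1(b) and 7. In Lemma 1(b), use the length function for $\lambda$. By Lebesgue's theorem it is differentiable almost everywhere and increases by at least the integral of its derivative, so the proof is unchanged.

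In Lemma 7, let $\delta>0$ be real. A curve in $A$ has at most $C/\delta+1$ points at mutual distances greater than $\delta D$, since this first-order statement transfers from $\mathbf R$. So its image has a finite $\delta D$-net. By Lemma 4 with $m\delta<c$, finitely many balls of radius $cD$ cover $A$.

In Case H, condition (H$_\omega$) was used only in Step 1 of Lemma 5. Let $\gamma:I\to X$ be a real curve on a bounded interval, and let $V(t)$ be its $\omega$-variation up to $t$. Then $V$ is nondecreasing and $\varphi(\gamma(t),\gamma(s))\le|V(s)-V(t)|$. The weak-type maximal inequality for $dV$ gives a point $t$ in the middle third of $I$ with
$$\varphi(\gamma(t),\gamma(s))\le K|s-t|/|I|\quad\text{for all }s\in I,$$
where $K$ is an absolute multiple of $\operatorname{var}_\omega\gamma$.

In a definable family, the infimum of the numbers $K$ admitting such a point is a bounded definable function that tends to $0$ uniformly with the diameter. By polynomial boundedness, we can take $K=C(\operatorname{diam}\gamma)^\beta$ for some rational $\beta\in(0,1]$. Decreasing $\beta$, we also have $\varphi\lesssim e^\beta$. These statements transfer to $U$.

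Apply them to the section in Step 1, restricted to an interval $(t,\sigma(t))\subset J$. At one point $t$ of $J$, hence at every point,
$$\varphi(\gamma(t),\gamma(s))\lesssim D(t)^{\beta-1}(s-t)\quad\text{for }t\le s\le t+cD(t)/6.$$
For larger $s\in J$, the left side is $\lesssim D(s)^\beta$. In both ranges it is $\lesssim s^\beta-t^\beta$. So Step 1 holds for $\varphi$ with a constant multiple of $t^\beta$, and the rest of the proof is unchanged. ∎

## References

[BFJ] L. Birbrair, A. Fernandes and Z. Jelonek, *On the extension of bi-Lipschitz mappings*, Selecta Math. 27 (2021), article 15.

[BM] L. Birbrair and T. Mostowski, *Normal embeddings of semialgebraic sets*, Michigan Math. J. 47 (2000), 125–132.

[D1] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[D2] L. van den Dries, *T-convexity and tame extensions II*, J. Symbolic Logic 62 (1997), 14–34.

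[E] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

[LP] U. Lang and C. Plaut, *Bilipschitz embeddings of metric spaces into space forms*, Geom. Dedicata 87 (2001), 285–307.

[LD] E. Le Donne, *Lipschitz and path isometric embeddings of metric spaces*, arXiv:1005.1623.

[PW] J. Pila and A. J. Wilkie, *The rational points of a definable set*, Duke Math. J. 133 (2006), 591–616.

[S] M. Shiota, *Semialgebraic metric spaces and resolution of singularities of definable sets*, arXiv:1701.03858.

[W] E. Walsberg, *On the topology of metric spaces definable in o-minimal expansions of fields*, arXiv:1510.07291.
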